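\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tilt}{\mathsf{tilt}}
\newcommand{\ad}{\mathrm{ad}}
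\newcommand{\op}{\mathrm{op}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calX}{\mathcal{X}}

\begin{document}
\title{Tilting modules and stratifications with arbitrary strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adachi, Chan, Kimura and Tsukamoto identified the characteristic tilting modules of quasi-hereditary algebras with the IS-tilting modules, and Tsukamoto extended this to algebras with local strata. We remove the restriction on the strata. The tilting modules compatible with a stratification form a product of explicit posets, one for each stratum, and every basic tilting module comes from an essentially unique stratification whose strata carry prime tilting modules.

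As an application, we prove that the characteristic tilting module of a quasi-hereditary or standardly stratified algebra is the unique tilting module with lexicographically smallest dimension vector. Finally, we show that the triangularity criterion for local strata does not extend to arbitrary strata: a tilting module can have a block triangular multiplicity matrix although the corresponding ideal is not stratifying.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quasi-hereditary algebras were defined by Cline, Parshall and Scott \cite{CPS88} as the ring-theoretic counterpart of highest weight categories. Such an algebra is assembled from division algebras, its \emph{strata}, along a chain of idempotent ideals. Standardly stratified algebras have local strata, and the stratified algebras of \cite{CPS96} have arbitrary ones. Ringel \cite{R91} attached a \emph{characteristic tilting module} to every quasi-hereditary structure. His construction was extended to standardly stratified algebras in \cite{AHLU00}, and to their version for preorders in \cite{F07}.

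Adachi, Chan, Kimura and Tsukamoto solved the inverse problem over an algebraically closed field \cite[Theorem 1.3]{ACKT}. They showed that quasi-hereditary structures are in bijection with \emph{IS-tilting modules}, that is, tilting modules from which simple direct summands can be removed one after another by idempotent truncation. Tsukamoto \cite[Theorem 1.2]{T26} then proved, over any field, that a basic tilting module is characteristic for a standardly stratified structure if and only if the matrix of composition multiplicities of its indecomposable summands is triangular for suitable orderings.

In both results each stratum has a single simple module, so in general only some of the tilting modules are reached; compare \cite[Theorem 1.4]{ACKT}.

\begin{question}\label{quest}
Does the correspondence extend to arbitrary strata, and thereby to all tilting modules? How much of it can be read off from composition factors?
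\end{question}

Let $A$ be a basic finite-dimensional algebra over a field, and let $\{e_x\}_{x\in\Lambda}$ be a complete set of primitive orthogonal idempotents. For an ordered partition $\pi=(\Lambda_1,\dots,\Lambda_m)$ of $\Lambda$ into non-empty blocks, put
\[
f_i:=\sum_{x\in\Lambda_i}e_x,\qquad \varepsilon_i:=f_i+\dots+f_m,\qquad A_{\le i}:=A/A\varepsilon_{i+1}A,\qquad C_i:=f_iA_{\le i}f_i,
\]
where $\varepsilon_{m+1}=0$. The algebras $C_i$ are the strata. We call $\pi$ a \emph{stratification} of $A$ if, for each $i$, the ideal $A_{\le i}f_iA_{\le i}$ of $A_{\le i}$ is stratifying and has finite projective dimension as a right $A_{\le i}$-module. Let $\tilt^{\ad}C_i$ be the poset of basic tilting $C_i$-modules $V$ with
\[
\Tor^{C_i}_{>0}(V,f_iA_{\le i})=0\qquad\text{and}\qquad \Ext_{C_i}^{>0}(A_{\le i}f_i,V)=0 .
\]
A \emph{marking} of $\pi$ is an element $(V_i)_i$ of $\prod_i\tilt^{\ad}C_i$. Its \emph{standard modules} are $\Delta(i):=V_i\otimes_{C_i}f_iA_{\le i}$.

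\begin{definition}\label{def:block}
A pair $(T,\pi)$ is \emph{block IS-tilting} if $T$ is a basic $A$-module of finite projective dimension with $\Ext^{>0}_A(T,T)=0$, and there is a decomposition $T=\bigoplus_{i=1}^mT(i)$ such that, for every $i$,
\[
T(i)\varepsilon_{i+1}=0\quad\text{and}\quad T(i)\varepsilon_i\text{ is a tilting }C_i\text{-module}.
\]
We write $\tilt_\pi A$ for the set of isomorphism classes of such modules $T$.
\end{definition}

The only basic tilting module over a division algebra is the simple one, so this extends the IS condition of \cite{ACKT}. Call a non-zero basic tilting module \emph{prime} if it is block IS-tilting only for the partition with one block. A \emph{prime stratified structure} of $A$ is a stratification together with a marking by prime tilting modules, where two of these are identified if they have the same set of standard modules. Our main theorem answers the first part of Question \ref{quest}.

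\begin{theorem}[Theorems \ref{thm:product} and \ref{thm:canonical}]\label{main1}
Let $A$ be a basic finite-dimensional algebra over a field.
\begin{itemize}
\item[(1)] If $(T,\pi)$ is block IS-tilting, then $T$ is tilting and $\pi$ is a stratification of $A$.
\item[(2)] For every stratification $\pi$ of $A$, there is an isomorphism of posets
\[
\tilt_\pi A\longrightarrow\prod_{i=1}^m\tilt^{\ad}C_i,\qquad T\mapsto (T(i)\varepsilon_i)_i .
\]
\item[(3)] These maps induce a bijection between the isomorphism classes of all basic tilting $A$-modules and the prime stratified structures of $A$. In particular, a tilting module determines its strata and their prime tilting modules up to order.
\end{itemize}
\end{theorem}

The bijections of \cite{ACKT} and \cite{T26} are the restrictions of (3) to the structures whose strata are division algebras and local algebras, respectively (Remark \ref{rem:local}). In general the theorem reduces the classification of tilting modules to that of stratifications and prime tilting modules. It does not classify the latter. The structure attached to $T$ can be found without decomposing $T$: by Theorem \ref{thm:cut} and Lemma \ref{lem:chain}, a basic tilting module $T$ lies in $\tilt_\pi A$ if and only if every truncation $T\varepsilon_i$ is again a basic tilting module.

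Gluing along recollements has a long history. See \cite{AI12,LVY14} for silting objects, \cite{AKL11,MZ} for tilting objects and modules, and \cite{YQ} for cotorsion pairs. Our construction is an instance of the gluing of silting objects. What we add is the exact condition for the glued object to be a module, the independence of these conditions for different strata, and the converse, in which no stratification is assumed. For two blocks, \cite[Proposition 5.1(1)]{ACKT} treats, under further hypotheses, the tilting modules with $T(2)=\Delta(2)$.

We turn to composition factors. The criteria of \cite{ACKT,T26} involve the multiplicity of every simple module in every indecomposable summand. Our second result shows that a characteristic tilting module is already determined by the multiplicities in the whole module.

\begin{theorem}[Theorem \ref{thm:lex}]\label{main2}
Let $A$ be standardly stratified, for instance quasi-hereditary, with respect to a total order $\le$. Compare dimension vectors lexicographically, starting from the largest element of $\Lambda$. Then the dimension vector of the characteristic tilting module is strictly smaller than that of any other tilting module.
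\end{theorem}

If $(T,\pi)$ is block IS-tilting, then the multiplicity matrix of $T$ is block triangular with square diagonal blocks. In view of \cite{ACKT,T26}, one would like the converse to hold. We prove it in several cases, among them when every stratum is local or hereditary (Proposition \ref{prop:triangular}). In general it is false.

\begin{theorem}[Theorem \ref{thm:counter}]\label{main3}
There are a basic finite-dimensional $\CC$-algebra $A$ of finite global dimension, a partition $\pi=(\Lambda_1,\Lambda_2)$ and a basic tilting $A$-module whose multiplicity matrix is block triangular for $\pi$, such that the ideal $Af_2A$ is not stratifying.
\end{theorem}

The input is Krah's non-full exceptional sequence of maximal length \cite{K24}. Kalck \cite{Ka23} and Chang and Tang \cite{CT26} used it to obtain presilting complexes and pretilting modules of full rank that have no completion. We need such an object which does have a completion over a larger algebra. The blocks in our example are large, and we do not determine the smallest block size for which the converse fails.

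\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects background. In Section \ref{sec:strat} we treat one idempotent at a time and deduce Theorem \ref{main1}. Section \ref{sec:factors} contains Theorem \ref{main2} and the positive results on block triangular modules. Theorem \ref{main3} is proved in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

We keep the notation of the introduction. Modules are finitely generated right modules unless stated otherwise, $S(x)$ is the top of $e_xA$, and $|M|$ is the number of non-isomorphic indecomposable summands of $M$. We write $\sfD(A)$ for the unbounded derived category of all $A$-modules. For $I\subseteq\Lambda$, put $e_I:=\sum_{x\in I}e_x$ and $A_I:=A/A(1-e_I)A$. The \emph{support} of $M$ is $\{x\mid Me_x\ne0\}$, and $M_I$ denotes a maximal direct summand of $M$ with support in $I$.

\subsection{Tilting modules}

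A module $T$ is \emph{pretilting} if $\pdim T<\infty$ and $\Ext_A^{>0}(T,T)=0$. Let $\calX(T)$ be the class of modules $X$ admitting an exact sequence $0\to X\to T^0\to\dots\to T^l\to0$ with all $T^i\in\add T$. A pretilting module $T$ is \emph{tilting} if $A\in\calX(T)$. We put $T^\perp:=\{Y\in\mod A\mid\Ext^{>0}_A(T,Y)=0\}$, define ${}^\perp(-)$ dually, and write $T\ge T'$ if $T'\in T^\perp$. The set of isomorphism classes of basic tilting modules is $\tilt A$.

\begin{proposition}\label{prop:known}
Let $T$ be a tilting $A$-module and $B:=\End_A(T)$.
\begin{itemize}
\item[(1)] \textup{(\cite{M86,H88})} We have $|T|=|\Lambda|$, and $T$ is a tilting left $B$-module with endomorphism algebra $A^{\op}$. The functor $\RHom_A(T,-)$ is a derived equivalence, and the natural functor $\sfK^-(\add T)\to\sfD^-(\mod A)$ is an equivalence.
\item[(2)] \textup{(\cite{AR91})} We have $\calX(T)={}^\perp(T^\perp)$ and $\calX(T)\cap T^\perp=\add T$. Every module $M$ admits an exact sequence $0\to M\to Y\to X\to0$ with $Y\in T^\perp$ and $X\in\calX(T)$.
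\item[(3)] \textup{(\cite{HU05})} For $T'$ tilting, $T\ge T'$ holds if and only if $T^\perp\supseteq T'^\perp$. This is a partial order on $\tilt A$.
\end{itemize}
\end{proposition}

A complex in $\add T$ is \emph{minimal} if its differentials are radical maps. By (1), each $Z\in\sfD^-(\mod A)$ is isomorphic to a minimal right bounded complex in $\add T$, which is unique up to isomorphism of complexes. We call it the \emph{minimal $T$-complex} of $Z$. It corresponds to the minimal projective resolution of $\RHom_A(T,Z)$ over $B$.

\begin{lemma}\label{lem:basic}
Let $T$ be a pretilting module and $Z\in\sfD(A)$.
\begin{itemize}
\item[(1)] If $Z\in\thick T$, $\Hom(Z,T[>0])=0$ and $H^{>0}(Z)=0$, then $Z$ is isomorphic to a module in $\calX(T)$. In particular, $T$ is tilting if $A\in\thick T$.
\item[(2)] If $T$ is tilting and $\Hom(T,Z[>0])=0$, then $H^{>0}(Z)=0$.
\item[(3)] An acyclic minimal right bounded complex in $\add T$ is zero.
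\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $\thick T\simeq\sfK^{\mathrm b}(\add T)$, we may assume that $Z$ is a non-zero minimal bounded complex in $\add T$. Let $Z^{-p}$ be its first non-zero term. The projection $Z\to Z^{-p}[p]$ is not null-homotopic, so $p\le0$. Hence $Z$ is a coresolution of $H^0(Z)$.

(2) The coresolution of $A$ expresses it as an iterated extension of objects in $\add T[-i]$ with $i\ge0$. Thus $\Hom(A,Z[>0])=0$.

(3) Let $N^p$ be the modules of cycles. Then $\Ext^1_A(T,N^p)\cong\Ext_A^{1+i}(T,N^{p-i})=0$ for large $i$. So the differential onto the last non-zero term would split, contrary to minimality.
\end{proof}

\subsection{Functors induced by an idempotent}

Let $I\subseteq\Lambda$ and $e:=1-e_I$. The functor $(-)e\colon\sfD(A)\to\sfD(eAe)$ has a fully faithful left adjoint $j_!:=-\otimes^{\mathbf L}_{eAe}eA$ and a fully faithful right adjoint $j_*:=\RHom_{eAe}(Ae,-)$. Let $\sfD_I$ be its kernel. The inclusion $\sfD_I\to\sfD(A)$ has a left adjoint $i^*$ and a right adjoint $i^!$, and there are functorial triangles
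\begin{equation}\label{eq:tri}
j_!(Ze)\to Z\to i^*Z\to,\qquad i^!Z\to Z\to j_*(Ze)\to .
\end{equation}
Applying $\RHom_A(-,Z')$ to the first one gives a triangle
\begin{equation}\label{eq:hom}
\RHom_A(i^*Z,i^!Z')\to\RHom_A(Z,Z')\to\RHom_{eAe}(Ze,Z'e)\to .
\end{equation}
For a module $M$, the cohomology of $i^*M$ lies in degrees $\le0$, and $H^0(i^*M)=M/MeA$. The cohomology of $i^!M$ lies in degrees $\ge0$, and $H^0(i^!M)$ is the largest submodule of $M$ annihilated by $e$. The functor $i^*$ sends perfect complexes to compact objects of $\sfD_I$. Since $j_!$ is fully faithful, preserves coproducts and sends $eAe$ to $eA$, an object $V$ is perfect if and only if $j_!V$ is.

The ideal $AeA$ is \emph{stratifying} if the multiplication $Ae\otimes_{eAe}eA\to AeA$ is bijective and $\Tor^{eAe}_{>0}(Ae,eA)=0$, that is, if $i^*A\cong A_I$. This holds if and only if $\Ext^{>0}_A(A_I,Y)=0$ for all $Y\in\mod A_I$. In that case restriction is an equivalence $\sfD(A_I)\to\sfD_I$. See \cite[Proposition 1.3]{APT92}, \cite[Section 2.1]{CPS96} and \cite{AKL11}.

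We call an $eAe$-module $V$ \emph{admissible} if $\Tor^{eAe}_{>0}(V,eA)=0=\Ext^{>0}_{eAe}(Ae,V)$, that is, if both $j_!V$ and $j_*V$ are modules.

\subsection{Standardly stratified algebras}

A total order $\le$ on $\Lambda$ is the same as an ordered partition into singletons. The algebra $A$ is \emph{standardly stratified} for $\le$ if each $A_{\le x}e_xA_{\le x}$ is a projective right $A_{\le x}$-module. It is \emph{quasi-hereditary} if, in addition, each $C_x$ is a division algebra. The standard modules are the $e_xA_{\le x}$, and the \emph{characteristic tilting module} $T_\le$ is the basic tilting module with $T_\le^\perp=(\bigoplus_xe_xA_{\le x})^\perp$; see \cite{R91,AHLU00}.

\section{Stratified structures via tilting modules}\label{sec:strat}

In the first three subsections, $I$ is a subset of $\Lambda$ and $e:=1-e_I$.

\subsection{Cuts of a pretilting module}

For the initial segments of a total order, the following condition appears in \cite[Appendix]{R91}.

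\begin{definition}
Let $T$ be a basic pretilting module. We call $I$ a \emph{cut} of $T$ if $T_I$ is a tilting $A_I$-module.
\end{definition}

Thus $\emptyset$ is always a cut, and $\Lambda$ is a cut if and only if $T$ is tilting.

\begin{lemma}\label{lem:generate}
For a pretilting $A$-module $U$ with $Ue=0$, the following are equivalent.
\begin{itemize}
\item[(a)] $U$ is a tilting $A_I$-module.
\item[(b)] Every $Z\in\sfD_I$ with $\RHom_A(U,Z)=0$ is zero.
\end{itemize}
If they hold, then $AeA$ is stratifying and $\pdim_AA_I<\infty$.
\end{lemma}

\begin{proof}
Assume (a). Since $A_I\in\calX(U)$, we have $\pdim_AA_I<\infty$. The restriction functor $\sfD(A_I)\to\sfD(A)$ is bijective on $\Hom(U,U[p])$ for all $p$. It is therefore fully faithful on $\thick U$, which contains $A_I$. Hence $\Ext^{>0}_A(A_I,A_I)=0$. For $Y\in\mod A_I$ and $p>0$, taking syzygies over $A_I$ gives
\[
\Ext_A^p(A_I,Y)\cong\Ext_A^{p+i}(A_I,\Omega_{A_I}^iY)=0\qquad(i\gg0).
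\]
So $AeA$ is stratifying and $\sfD_I\simeq\sfD(A_I)$, which gives (b).

Assume (b). Then $U$ is a compact generator of $\sfD_I$, so every compact object of $\sfD_I$ lies in $\thick U$ \cite[Lemma 2.2]{N92}. In particular $i^*A\in\thick U$. Moreover $\Hom(i^*A,U[p])\cong H^p(U)=0$ for $p>0$. By Lemma \ref{lem:basic}(1), we get $i^*A\cong A_I\in\calX(U)$. Hence $AeA$ is stratifying, so $U$ is also pretilting over $A_I$, and (a) follows.
\end{proof}

\begin{proposition}\label{prop:truncate}
Let $T$ be a basic pretilting module with a direct summand $U$ that is a tilting $A_I$-module. Put $V:=Te$ and $B:=\End_A(T)$, and let $f\in B$ be the projection onto $U$.
\begin{itemize}
\item[(1)] We have $U\cong T_I$, so $I$ is a cut of $T$. The module $V$ is admissible, and the triangles \eqref{eq:tri} for $T$ are short exact sequences
\[
0\to j_!V\to T\to X\to0,\qquad 0\to Y\to T\to j_*V\to0
\]
with $A_I$-modules $X\in\calX(U)$ and $Y\in U^\perp$.
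\item[(2)] If $T'$ is a basic pretilting module with cut $I$, then $T\ge T'$ if and only if $T_I\ge T'_I$ and $Te\ge T'e$.
\item[(3)] The module $V$ is basic pretilting, and $\End_{eAe}(V)\cong B/BfB$. The functor $(-)e$ maps the indecomposable summands of $T/U$ bijectively to those of $V$.
\item[(4)] $T$ is tilting if and only if $V$ is tilting.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:generate}, we may identify $\sfD_I$ with $\sfD(A_I)$.

(1) The object $X:=i^*T$ is compact in $\sfD_I$, so it lies in $\thick U$. We have $\Hom(X,U[p])\cong\Ext^p_A(T,U)=0$ for $p>0$. Hence $X\in\calX(U)$ by Lemma \ref{lem:basic}(1). For $Y:=i^!T$ we have $\Hom(U,Y[p])\cong\Ext^p_A(U,T)=0$ for $p>0$. By Lemma \ref{lem:basic}(2) over $A_I$, the object $Y$ is a module in $U^\perp$. Now $T\to X$ is surjective and $Y\to T$ is injective, so $j_!V$ and $j_*V$ are modules. Finally, $T_I$ is a direct summand of both $X$ and $Y$, so it lies in $\calX(U)\cap U^\perp=\add U$, the intersection being taken in $\mod A_I$.

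(2) Both sides imply $T_I\ge T_I'$, so assume this. Put $Y':=i^!T'$. By (1) and Proposition \ref{prop:known}(2),(3) over $A_I$, we have $\Ext^{>0}(X,Y')=0$. Thus \eqref{eq:hom} gives isomorphisms $\Ext^p_A(T,T')\cong\Ext^p_{eAe}(Te,T'e)$ for $p>0$, and an exact sequence
\begin{equation}\label{eq:end}
0\to\Hom_A(X,Y')\to\Hom_A(T,T')\to\Hom_{eAe}(Te,T'e)\to0 .
\end{equation}

(3) Taking $T'=T$ shows that $\Ext^{>0}_{eAe}(V,V)=0$. Since $T$ and $X$ are perfect over $A$, so is $j_!V$, and hence $\pdim V<\infty$. Choose an exact sequence $0\to X\to U^0\to X^1\to0$ with $U^0\in\add U$ and $X^1\in\calX(U)$. As $\Ext^1(X^1,Y)=0$, every map $X\to Y$ factors through $U^0$. So \eqref{eq:end} gives $\End_{eAe}(V)\cong B/BfB$. This algebra is basic, and the projections onto the indecomposable summands of $T/U$ give a complete set of primitive orthogonal idempotents in it. The remaining claims follow.

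(4) If $T$ is tilting, then $eA\in\calX(T)$, and so $eAe\in\calX(V)$. Conversely, let $V$ be tilting. Since $j_!V\in\thick T$ by (1), we have $eA=j_!(eAe)\in\thick T$. The module $AeA\cong j_!(Ae)$ is perfect, so $Ae$ is perfect and $AeA\in\thick(eA)$. Also $A_I\in\thick U$. Hence $A\in\thick T$, and Lemma \ref{lem:basic}(1) applies.
\end{proof}

The next statement is the form that Ringel duality takes for a cut. We index the simple $B$-modules by the indecomposable summands of $T$.

\begin{corollary}\label{cor:dual}
Let $I$ be a cut of $T\in\tilt A$, and put $B:=\End_A(T)$. Then the set of indecomposable summands of $T/T_I$ is a cut of the left $B$-module $T$.
\end{corollary}

\begin{proof}
The tilting $eAe$-module $Te$ is also tilting over its endomorphism algebra $B/BfB$, and it is a direct summand of ${}_BT$. Apply Proposition \ref{prop:truncate}(1) to ${}_BT$.
\end{proof}

\begin{lemma}\label{lem:trans}
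Let $T$ be a basic pretilting module and $I\subseteq J\subseteq\Lambda$.
\begin{itemize}
\item[(1)] If $J$ is a cut of $T$, then $I$ is a cut of $T$ if and only if it is a cut of the $A_J$-module $T_J$.
\item[(2)] If $I$ is a cut of $T$, then $J$ is a cut of $T$ if and only if $J\setminus I$ is a cut of $Te$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is immediate from the definition. For (2), note that $T_Je\cong(Te)_{J\setminus I}$ by Proposition \ref{prop:truncate}(3). By Lemma \ref{lem:generate}, $\RHom_A(T_I,Z)=0$ holds if and only if $i^!Z=0$, that is, $Z\cong j_*(Ze)$. So the objects $Z\in\sfD_J$ with $\RHom_A(T_J,Z)=0$ are precisely the $j_*Z'$ with $Z'(1-e_J)=0$ and $\RHom_{eAe}(T_Je,Z')=0$. Now apply Lemma \ref{lem:generate} to $T_J$ and to $T_Je$.
\end{proof}

\subsection{Gluing along a cut}

\begin{proposition}\label{prop:glue}
Assume that $AeA$ is stratifying and $\pdim_AA_I<\infty$. Then $T\mapsto(T_I,Te)$ is an isomorphism of posets
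\[
\{T\in\tilt A\mid I\text{ is a cut of }T\}\longrightarrow\tilt A_I\times\{V\in\tilt(eAe)\mid V\text{ is admissible}\}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:truncate}, the map is well defined, and it preserves and reflects the order. In particular it is injective.

Let $(U,V)$ be in the target. The triangle $i^!j_!V\to j_!V\to j_*V\to$ shows that $K:=i^!j_!V\in\sfD(A_I)$ has finite-dimensional cohomology concentrated in degrees $0$ and $1$. So $K$ is represented by a complex $K^0\to K^1$ in $\mod A_I$ with $K^1$ projective; truncate a projective resolution. By Proposition \ref{prop:known}(2) over $A_I$, there is an injection $K^0\to Y$ with $Y\in U^\perp$ and cokernel in $\calX(U)$. Pushing out along it, we represent $K$ by a complex $Y\to X$. Here $X\in\calX(U)$, because $\calX(U)$ contains $K^1$ and is closed under extensions. We obtain a triangle $X[-1]\to K\to Y\to X$.

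Let $W$ be the cone of the composite $X[-1]\to K\to j_!V$. Then $W$ is an extension of $X$ by $j_!V$, so it is a module. It has finite projective dimension, since $V$ does and $\pdim_AA_I<\infty$. By construction,
\[
We\cong V,\qquad i^*W\cong X,\qquad i^!W\cong Y .
\]
Now $\Ext^{>0}(U\oplus X,U\oplus Y)=0$, so \eqref{eq:hom} shows that $U\oplus W$ is pretilting. Let $T$ be the basic module with $\add T=\add(U\oplus W)$. By Proposition \ref{prop:truncate}, $T$ is tilting, $T_I\cong U$ and $Te\cong V$.
\end{proof}

\subsection{The preorder of a tilting module}

For $T\in\tilt A$, let $\preceq_T$ be the smallest preorder on $\Lambda$ such that $y\preceq_Tx$ whenever $S(y)$ is a composition factor of a term of the minimal $T$-complex of $S(x)$.

\begin{theorem}\label{thm:cut}
For $T\in\tilt A$, the following are equivalent.
\begin{itemize}
\item[(a)] $I$ is a cut of $T$.
\item[(b)] $Te$ is a basic tilting $eAe$-module.
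\item[(c)] $Te$ is a basic pretilting $eAe$-module.
\item[(d)] $I$ is a down-set for $\preceq_T$.
\end{itemize}
In particular, the cuts of $T$ are closed under unions and intersections.
\end{theorem}

\begin{proof}
Proposition \ref{prop:truncate} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d): Since $Te$ is basic, every nilpotent element of $\End_{eAe}(Te)$ lies in the radical. So $\End_A(T)\to\End_{eAe}(Te)$ maps radical into radical, and $(-)e$ preserves minimality of complexes in $\add T$. Let $R$ be the minimal $T$-complex of $S(x)$ with $x\in I$. Then $Re$ is minimal and acyclic, hence zero by Lemma \ref{lem:basic}(3). Thus all terms of $R$ have support in $I$.

(d)$\Rightarrow$(a): Let $T'$ be an indecomposable summand of $T/T_I$. Let $S'\in\sfD^{\mathrm b}(\mod A)$ correspond, under $\RHom_A(T,-)$, to the simple top of $\Hom_A(T,T')$. Then $T'$ occurs in the minimal $T$-complex of $Z\in\sfD^-(\mod A)$ if and only if $\RHom_A(Z,S')\ne0$. By (d), we have $\RHom_A(S(x),S')=0$ for all $x\in I$.

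The object $i^*A$ lies in $\sfD^-(\mod A)$, and its cohomology modules have support in $I$. Since $S'$ is bounded, for each $p$ we have
\[
\Hom(i^*A,S'[p])\cong\Hom(\tau_{\ge-l}\,i^*A,S'[p])=0\qquad(l\gg0).
\]
Hence the minimal $T$-complex $R$ of $i^*A$ has all its terms in $\add T_I$.

Let $Z\in\sfD_I$ satisfy $\RHom_A(T_I,Z)=0$. Since $R$ is the homotopy colimit of its bounded subcomplexes $R^{\ge-l}$, we get $H^p(Z)\cong\Hom(i^*A,Z[p])=0$ for all $p$. So (a) holds by Lemma \ref{lem:generate}.
\end{proof}

\subsection{Block IS-tilting modules and stratifications}

Let $\pi=(\Lambda_1,\dots,\Lambda_m)$ be an ordered partition, and put $I_i:=\Lambda_1\cup\dots\cup\Lambda_i$. Then $A_{I_i}=A_{\le i}$.

\begin{lemma}\label{lem:chain}
Let $T$ be a basic pretilting module. Then $(T,\pi)$ is block IS-tilting if and only if $I_1,\dots,I_m$ are cuts of $T$. In this case $T(i)\cong T_{I_i}/T_{I_{i-1}}$.
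\end{lemma}

\begin{proof}
Let $(T,\pi)$ be block IS-tilting. Then $T(1)$ is a tilting module over $C_1=A_{I_1}$. By Proposition \ref{prop:truncate}, $I_1$ is a cut, $T(1)\cong T_{I_1}$, and $T\varepsilon_2=\bigoplus_{i\ge2}T(i)\varepsilon_2$ is basic pretilting. The strata of $\varepsilon_2A\varepsilon_2$ for $(\Lambda_2,\dots,\Lambda_m)$ are $C_2,\dots,C_m$, so $T\varepsilon_2$ is block IS-tilting for this partition. By induction on $m$ and Lemma \ref{lem:trans}(2), all $I_i$ are cuts. The description of $T(i)$ follows from the same induction and Proposition \ref{prop:truncate}(3).

Conversely, let all $I_i$ be cuts, and put $T(i):=T_{I_i}/T_{I_{i-1}}$. Then $I_{i-1}$ is a cut of the tilting $A_{\le i}$-module $T_{I_i}$. So $T(i)\varepsilon_i\cong T_{I_i}f_i$ is a tilting $C_i$-module by Proposition \ref{prop:truncate}(4).
\end{proof}

\begin{theorem}\label{thm:product}
Let $\pi$ be an ordered partition of $\Lambda$.
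\begin{itemize}
\item[(1)] If $(T,\pi)$ is block IS-tilting, then $T$ is tilting and $\pi$ is a stratification.
\item[(2)] If $\pi$ is a stratification, then $T\mapsto(T(i)\varepsilon_i)_i$ is an isomorphism of posets $\tilt_\pi A\to\prod_i\tilt^{\ad}C_i$.
\item[(3)] The standard modules of the marking attached to $T\in\tilt_\pi A$ satisfy $\Delta(i)\cong T(i)f_iA$ and $T^\perp=(\bigoplus_i\Delta(i))^\perp$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:chain}, $I_m=\Lambda$ is a cut, so $T$ is tilting. Moreover $I_{i-1}$ is a cut of the tilting $A_{\le i}$-module $T_{I_i}$. Lemma \ref{lem:generate} over $A_{\le i}$ shows that $\pi$ is a stratification.

(2) By Lemmas \ref{lem:chain} and \ref{lem:trans}(1), a module $T\in\tilt A$ lies in $\tilt_\pi A$ if and only if $I_{m-1}$ is a cut and $T_{I_{m-1}}$ is block IS-tilting over $A_{\le m-1}$ for $(\Lambda_1,\dots,\Lambda_{m-1})$. The claim follows from Proposition \ref{prop:glue} for $I=I_{m-1}$ and induction on $m$.

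(3) Apply Proposition \ref{prop:truncate}(1) over $A_{\le i}$ and pass to the summand $T(i)$. This gives an exact sequence
\[
0\to\Delta(i)\to T(i)\to X\to0,\qquad X=T(i)/T(i)f_iA\in\calX(T_{I_{i-1}}).
\]
If $M\in T_{I_{i-1}}^\perp$, then $\Ext_A^{>0}(X,M)=0$, and so $\Ext^p_A(T(i),M)\cong\Ext^p_A(\Delta(i),M)$ for $p>0$. Induction on $i$ gives the last equality.
\end{proof}

\subsection{The prime stratified structure of a tilting module}

By Lemma \ref{lem:chain}, a non-zero basic tilting module is prime if and only if it has exactly two cuts. A \emph{class} of $\preceq_T$ is an equivalence class for the relation $x\preceq_Ty\preceq_Tx$.

\begin{theorem}\label{thm:canonical}
Let $T\in\tilt A$.
\begin{itemize}
\item[(1)] The pair $(T,\pi)$ is block IS-tilting with all $V_i:=T(i)\varepsilon_i$ prime if and only if the blocks of $\pi$ are the classes of $\preceq_T$, listed in an order that refines $\preceq_T$.
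\item[(2)] For such $\pi$, the data $T(i)$, $C_i$, $V_i$ and $\Delta(i)$ depend only on $T$ and the class $\Lambda_i$.
\end{itemize}
Sending $T$ to $(\pi,(V_i)_i)$ is a bijection from $\tilt A$ to the set of prime stratified structures of $A$.
\end{theorem}

\begin{proof}
(1) Suppose that all $I_i$ are cuts. By Lemma \ref{lem:trans}, the cuts of $T$ between $I_{i-1}$ and $I_i$ correspond to the cuts of $V_i$. So the first condition says that $\emptyset\subset I_1\subset\dots\subset I_m$ is a maximal chain of cuts. By Theorem \ref{thm:cut}, this means a maximal chain of down-sets, which is the second condition.

(2) Let $J$ be the down-set generated by $\Lambda_i$. Then $J$ and $J\setminus\Lambda_i$ are cuts, so $T_J/T_{J\setminus\Lambda_i}$ has $|\Lambda_i|$ indecomposable summands. The support of each of them lies in $I_i$ and meets $\Lambda_i$, so they are summands of $T(i)$. Since also $|T(i)|=|\Lambda_i|$, we get $T(i)\cong T_J/T_{J\setminus\Lambda_i}$, which is independent of $\pi$. Hence so are $V_i=T(i)f_i$ and $\Delta(i)\cong T(i)f_iA$. As tilting modules are faithful, $C_i$ is the quotient of $f_iAf_i$ by the annihilator of $V_i$.

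By (1), (2) and Theorem \ref{thm:product}, the map in the last claim is well defined and surjective. It is injective because the standard modules determine $T^\perp$, and hence $T$.
\end{proof}

\begin{remark}\label{rem:local}
Suppose that all blocks are singletons. Modules of finite projective dimension over the local algebra $C_x$ are free. If $\pi$ is a stratification, then $A_{\le x}e_x$ is perfect over $C_x$, hence free, and so $A_{\le x}e_xA_{\le x}$ is projective. Conversely, a projective idempotent ideal is stratifying. Thus $\pi$ is a stratification if and only if $A$ is standardly stratified. In that case $(C_x)_x$ is the only marking, its standard modules are the usual ones, and Theorem \ref{thm:product} gives $\tilt_\pi A=\{T_\le\}$.

Every quasi-hereditary or standardly stratified structure is represented by a total order. So Theorem \ref{thm:canonical} extends the bijections of \cite{ACKT} and \cite{T26}. For $T=T_\le$, the preorder $\preceq_T$ is the partial order of \cite[Theorem 1.2(1)]{T26}, since the two have the same linear extensions.
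\end{remark}

\begin{example}
(1) Let $A$ be given by the quiver $1\to2\to3$ with radical square zero, and let $\pi=(\{3\},\{1,2\})$. This is a stratification, and $C_2$ is the path algebra of $1\to2$. Of the two basic tilting $C_2$-modules only $C_2$ itself is admissible, because $\Tor^{C_2}_1(S(1),f_2A)\ne0$. Hence $A$ is the only basic tilting module with summand $S(3)$.

(2) Let $C$ be the path algebra of $1\to2\leftarrow3$. Let $U$ be the direct sum of $e_1C$, $e_3C$ and the injective hull of $S(2)$. This is a tilting module, and it is prime since $|U_I|<|I|$ for every non-empty proper subset $I$. Add an arrow $2\to4$ to obtain a path algebra $A$, and let $T$ be the direct sum of $U$ and the injective hull of $S(4)$. Then $T$ is tilting and is not characteristic for any total order. Its prime stratified structure is $(\{1,2,3\},\{4\})$, marked by $U$ and the ground field.
\end{example}

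\section{Criteria in terms of composition factors}\label{sec:factors}

\subsection{Dimension vectors of characteristic tilting modules}

In this subsection $\Lambda=\{1<\dots<n\}$, and $A$ is standardly stratified for this order.

\begin{theorem}\label{thm:lex}
Let $T$ be a tilting module not isomorphic to $T_\le$. Then there is $x\in\Lambda$ such that
\[
[T:S(x)]>[T_\le:S(x)]\qquad\text{and}\qquad[T:S(y)]=[T_\le:S(y)]\quad\text{for all }y>x .
\]
\end{theorem}

The proof rests on a numerical test for passing from one cut to the next.

\begin{lemma}\label{lem:count}
Let $J=\{1,\dots,x\}$ be a cut of $T\in\tilt A$. Put $V:=T\varepsilon_{x+1}$, and form $j_!$ and $j_*$ for the idempotent $\varepsilon_{x+1}$. Let $N$ be the cokernel of the canonical map $j_!V\to j_*V$. Let $c$ be the minimal number of generators of the $C_x$-module $Ne_x$, and let $\ell$ be the length of $C_x$ as a right module over itself. Then
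\[
[T:S(x)]\ge[j_!V:S(x)]+(1+c)\ell,
\]
with equality if and only if $J\setminus\{x\}$ is a cut of $T$.
\end{lemma}

\begin{proof}
Write $T=T_J\oplus W$. Proposition \ref{prop:truncate}(1) gives exact sequences
\[
0\to j_!V\to W\to X\to0,\qquad0\to Y\to W\to j_*V\to0
\]
with $X,Y\in\mod A_J$ and $X\in\calX(T_J)$. The composite $j_!V\to W\to j_*V$ is the canonical map, so the cokernel of $Y\to W\to X$ is $W/(Y+j_!V)\cong N$.

Both $T_J$ and $X$ have finite projective dimension over $A_J$, and $A_Je_x$ is free over $C_x$ by Remark \ref{rem:local}. So $T_Je_x$ and $Xe_x$ have finite projective dimension over $C_x$. They are therefore free, say of ranks $a$ and $b$. We have $a\ge1$, $b\ge c$ and
\[
[T:S(x)]=[j_!V:S(x)]+(a+b)\ell .
\]
By Lemma \ref{lem:trans}(1) and Theorem \ref{thm:cut} over $A_J$, the set $J\setminus\{x\}$ is a cut if and only if $a=1$. It remains to show that $b=c$ in this case.

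Suppose that $a=1$ and $b>c$. Then the image of $Ye_x$ is not contained in the radical of $Xe_x$. So for some coordinate projection $Xe_x\to C_x$, the composite $Ye_x\to Xe_x\to C_x$ is surjective, and hence splits. As a map of $\varepsilon_xA\varepsilon_x$-modules, it factors through $W\varepsilon_x$. Thus $C_x$ is a direct summand of $W\varepsilon_x$. But $T\varepsilon_x\cong C_x\oplus W\varepsilon_x$ is basic by Theorem \ref{thm:cut}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lex}]
Repeating a summand increases the dimension vector, so we may assume that $T$ is basic. By Lemma \ref{lem:chain} and Remark \ref{rem:local}, some initial segment of $\Lambda$ is not a cut of $T$. Let $x$ be maximal such that $\{1,\dots,x-1\}$ is not a cut.

Let $y\ge x$. By Lemmas \ref{lem:trans}(2) and \ref{lem:chain}, both $T\varepsilon_{y+1}$ and $T_\le\varepsilon_{y+1}$ are block IS-tilting for the partition $(\{y+1\},\dots,\{n\})$. They are isomorphic by Remark \ref{rem:local}. So the lower bound of Lemma \ref{lem:count} at $y$ is the same for $T$ and $T_\le$. It is attained by $T_\le$ for every $y$. It is attained by $T$ for $y>x$, but not for $y=x$.
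\end{proof}

\begin{remark}
Arbitrary tilting modules are not determined by their dimension vectors. If $A$ is the Auslander algebra of the dual numbers, then $A$ and its injective cogenerator are non-isomorphic basic tilting modules with the same dimension vector.
\end{remark}

\subsection{Block triangular tilting modules}

We call $T\in\tilt A$ \emph{block triangular} for $\pi$ if $T=\bigoplus_iT(i)$ with $|T(i)|=|\Lambda_i|$ and $T(i)\varepsilon_{i+1}=0$ for all $i$. Every module in $\tilt_\pi A$ has this property, by Lemma \ref{lem:chain}.

Recall that an object $M$ of a triangulated category is \emph{presilting} if $\Hom(M,M[>0])=0$, and \emph{silting} if moreover $\thick M$ is the whole category \cite{AI12}.

\begin{proposition}\label{prop:triangular}
Let $T\in\tilt A$ be block triangular for $\pi$. Then $(T,\pi)$ is block IS-tilting in each of the following cases.
\begin{itemize}
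\item[(a)] Every stratum $C_i$ is local or hereditary.
\item[(b)] At most one block has more than one element.
\item[(c)] $\pdim T\le1$.
\item[(d)] Every perfect presilting complex $M$ over $A$ with $|M|=|\Lambda|$ is silting.
\end{itemize}
\end{proposition}

When all strata are local, this is the criterion of \cite{T26}.

\begin{proof}
By Lemma \ref{lem:chain}, we have to show that all $I_i$ are cuts.

(a) Put $U:=T(1)$. If $C_1$ is hereditary, then $\Ext^1_{C_1}(U,U)=0$ and $|U|=|\Lambda_1|$, so $U$ is tilting over $C_1$ \cite{B81}. Suppose that $C_1$ is local with simple module $S$, and let $d$ be maximal with $\Ext^d_A(U,S)\neq0$. Then $\Ext^d_A(U,-)$ is right exact on $\mod C_1$. As $U$ surjects onto $S$, we get $\Ext^d_A(U,U)\ne0$, so $d=0$. Hence $U$ is projective, and thus tilting, over $C_1$. In both cases, Proposition \ref{prop:truncate} shows that $I_1$ is a cut and that $T\varepsilon_2$ is a block triangular tilting module. We conclude by induction and Lemma \ref{lem:trans}(2).

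(b) We use induction on $m$, the case $m=1$ being trivial. If $|\Lambda_1|=1$, we remove $\Lambda_1$ as in (a). Otherwise $\Lambda_m=\{x\}$ for some $x$. Put $B:=\End_A(T)$. The indecomposable summand $Te_x$ of ${}_BT$ is supported at the single vertex given by $T(m)$. By the local case of (a), this vertex is a cut of ${}_BT$, with corresponding summand $Te_x$. By Corollary \ref{cor:dual} for ${}_BT$, the set $I_{m-1}$ is a cut of $T$. Apply the induction hypothesis to $T_{I_{m-1}}$ and use Lemma \ref{lem:trans}(1).

(c), (d) Put $U:=T(1)\oplus\dots\oplus T(i)$ and $d:=\max\{1,\pdim T\}$. Then $M:=U\oplus\varepsilon_{i+1}A[d]$ is presilting with $|M|=|\Lambda|$. It is silting: in case (d) by assumption, and in case (c) because it is a two-term complex, which can be completed to a silting complex \cite[Proposition 2.16]{A13}, and silting complexes have $|\Lambda|$ non-isomorphic indecomposable summands \cite{AI12}. If $Z\in\sfD_{I_i}$ and $\RHom_A(U,Z)=0$, then $\RHom_A(M,Z)=0$, so $Z=0$. Now use Lemma \ref{lem:generate} and Proposition \ref{prop:truncate}(1).
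\end{proof}

\section{A block triangular tilting module without a stratifying ideal}\label{sec:counter}

In this section the ground field is $\CC$.

\subsection{Main result}

\begin{theorem}\label{thm:counter}
There exist a basic finite-dimensional algebra $A$ of finite global dimension, an idempotent $e\in A$, and a basic tilting $A$-module with a direct summand $U$, such that $Ue=0$ and $|U|=|A/AeA|$, but $AeA$ is not stratifying.
\end{theorem}

We first construct two full exceptional sequences whose initial segments of the same length generate properly nested subcategories. We then lift them to a Frobenius category and add projective objects to obtain a tilting module. The last step is akin to the addition of contractible complexes in \cite{CT26}.

\subsection{Two exceptional sequences}

We write $\Hom^*(X,Y):=\bigoplus_p\Hom(X,Y[p])$, and consider triangulated categories in which these spaces are finite-dimensional. A sequence $(E_1,\dots,E_N)$ is \emph{exceptional} if $\Hom^*(E_i,E_i)=\CC$ and $\Hom^*(E_j,E_i)=0$ for $j>i$. It is \emph{full} if the triangulated subcategory $\langle E_1,\dots,E_N\rangle$ that it generates is the whole category. In this section, $\calE^\perp$ denotes the objects $Z$ with $\Hom^*(\calE,Z)=0$.

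We use the following facts from \cite{Bo89}. The subcategory $\langle E_1,\dots,E_N\rangle$ is thick, its inclusion has both adjoints, and its Grothendieck group has rank $N$. By \emph{mutation}, an adjacent pair $(E,F)$ can be replaced by a pair $(F',E)$, or by a pair $(F,E')$, giving an exceptional sequence that generates the same subcategory. For a full sequence, $\langle E_{r+1},\dots,E_N\rangle^\perp=\langle E_1,\dots,E_r\rangle$.

\begin{lemma}\label{lem:nested}
There exist a triangulated category $\calD$ with a dg enhancement, full exceptional sequences $(E_1,\dots,E_N)$ and $(F_1,\dots,F_N)$ in $\calD$, and $r<N$, with the following properties.
\begin{itemize}
\item[(1)] $\calF:=\langle F_1,\dots,F_r\rangle$ is properly contained in $\calE:=\langle E_1,\dots,E_r\rangle$.
\item[(2)] Let $L\colon\calD\to\calE$ be right adjoint to the inclusion. Then $\Hom^*(F_j,LF_N)\ne0$ for some $j$ with $r<j<N$.
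\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\Sigma$ be the blow-up of $\mathbb P^2_\CC$ in ten general points, and put $r:=13$ and $N:=26$. The category $\sfD^{\mathrm b}(\operatorname{coh}\Sigma)$ has a full exceptional sequence $G=(G_1,\dots,G_r)$ \cite{O92}. It also has an exceptional sequence $M=(M_1,\dots,M_r)$ that is not full \cite[Theorem 1.1]{K24}.

Consider the abelian category of morphisms of coherent sheaves on $\Sigma$. Let $s$ and $t$ be the source and target functors, and put
\[
\sigma Z:=(Z\to0),\qquad\delta Z:=(Z\xrightarrow{1}Z),\qquad\tau Z:=(0\to Z).
\]
These functors are exact and form a chain of adjoints $\tau\dashv t\dashv\delta\dashv s\dashv\sigma$, which therefore passes to bounded derived categories. There $\sigma$, $\delta$ and $\tau$ are fully faithful, we have triangles $\tau Z\to\delta Z\to\sigma Z\to$, and
\[
\Hom^*(\delta Z,\tau Z')=\Hom^*(\sigma Z,\delta Z')=\Hom^*(\tau Z,\sigma Z')=0 .
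\]
So $(\tau M,\delta G)$ and $(\delta G,\sigma M)$ are exceptional sequences of length $N$ that generate the same subcategory $\calD$. By mutation we obtain full exceptional sequences in $\calD$ of the form
\[
(E_1,\dots,E_N)=(G',\tau M),\qquad(F_1,\dots,F_N)=(\sigma M,G'').
\]
Then $\calF=\langle\sigma M\rangle\subseteq\langle\tau M\rangle^\perp=\calE$. If equality held, then $\calD=\langle\sigma M,\tau M\rangle$. Applying $t$ would give $G_i\in\langle M\rangle$ for all $i$, which is impossible as $M$ is not full.

(2) The functor $L$ is exact and restricts to the identity on $\calE$. By (1), there is thus $k>r$ with $LF_k\notin\calF$. After mutating $(F_k,\dots,F_N)$ we may assume that $k=N$. Take a triangle $Z\to LF_N\to\Phi\to$ with $Z\in\calF$ and $\Phi\in\calF^\perp$. Then $0\neq\Phi\in\calE$, and $\Hom^*(F_j,LF_N)\cong\Hom^*(F_j,\Phi)$ for $j>r$.

Suppose that these spaces vanish for $r<j<N$. Mutation gives a full exceptional sequence $(F',F_1,\dots,F_{N-1})$, and $\Phi\in\langle F_1,\dots,F_{N-1}\rangle^\perp=\langle F'\rangle$. So $\Phi$ is a non-zero direct sum of shifts of $F'$, whence $F'\in\calE$. Now $(F',F_1,\dots,F_r)$ is an exceptional sequence in $\calE$. The Euler form is unitriangular on it, so its $r+1$ classes are linearly independent in $K_0(\calE)\cong\mathbb Z^r$. This is a contradiction.
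\end{proof}

\subsection{A Frobenius model}

\begin{lemma}\label{lem:model}
In the setting of Lemma \ref{lem:nested}, $\calD$ is the stable category of a Hom-finite Krull--Schmidt Frobenius category $\calG$. It has two classes of objects, called \emph{lower} and \emph{upper}, which are closed under finite direct sums and direct summands and satisfy the following.
\begin{itemize}
\item[(1)] There are no non-zero morphisms in $\calG$ from upper to lower objects. Every indecomposable projective object is lower or upper.
\item[(2)] An object of $\calD$ lies in $\calE$ if and only if it is isomorphic in $\calD$ to a lower object. Every lower object $K$ admits a conflation $K'\to Q\to K$ with $K'$ lower and $Q$ lower and projective.
\item[(3)] For $Z\in\calG$, the counit $LZ\to Z$ is represented by a morphism $Z'\to Z$ with $Z'$ lower, such that $\Hom_\calG(K,Z')\to\Hom_\calG(K,Z)$ is bijective for all lower $K$.
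\item[(4)] For any integers $a_i$, the objects $E_i[a_i]$ have indecomposable representatives $P_i$, lower for $i\le r$ and upper for $i>r$, such that $\End_\calG(\bigoplus_iP_i\oplus Q)$ has finite global dimension for every projective $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a strictly unital minimal $A_\infty$-model of the dg endomorphism algebra of $\bigoplus_iE_i$. It is augmented over $\CC^N$, with augmentation ideal $\bigoplus_{i<j}\Hom^*(E_i,E_j)$. Let $\Gamma$ be the cobar construction of its bar construction, as in \cite[Section 2]{Bod15}. Then $\calD$ is equivalent to the perfect derived category of $\Gamma$, and $E_i$ corresponds to $g_i\Gamma$, where $g_1,\dots,g_N$ are the primitive idempotents of $\CC^N$. As a graded algebra, $\Gamma$ is the tensor algebra of a finite-dimensional $\CC^N$-bimodule, with $g_i\Gamma g_i=\CC$ and $g_i\Gamma g_j=0$ for $i<j$. So it is the path algebra of a finite acyclic graded quiver. In particular it is hereditary as a graded algebra.

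Let $\calG$ be the category of finite-dimensional dg $\Gamma$-modules that are projective as graded modules, with closed morphisms of degree zero. With the short exact sequences as conflations, it is a Frobenius category whose stable category is the homotopy category. Its indecomposable projectives are the cones of the identity maps of the $g_i\Gamma[p]$. Each $Z\in\calG$ is filtered by the dg submodules $Z(g_i+\dots+g_N)\Gamma$, and the subquotients have the form $W\otimes g_i\Gamma$ with $W$ a complex of vector spaces. Hence the objects of $\calG$ are semi-free, and the stable category is $\calD$.

Call $Z$ lower (respectively, upper) if as a graded module it is a sum of shifts of the $g_i\Gamma$ with $i\le r$ (respectively, $i>r$). Put $g:=g_1+\dots+g_r$. Then $Z$ is lower if and only if $Z=Zg$, which gives (1). Lower objects are closed under shifts and cones, and are iterated extensions of shifts of $g_1\Gamma,\dots,g_r\Gamma$. This gives (2), with $Q$ the cone of the identity of $K[-1]$. For (3), take the dg submodule $Z':=Zg$. It lies in $\calG$ because $\Gamma$ is hereditary as a graded algebra, and every graded map from a lower object to $Z$ has image in $Z'$.

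For (4), take $P_i:=g_i\Gamma[a_i]$. The indecomposable summands of $\bigoplus_iP_i\oplus Q$ have the form $W\otimes g_i\Gamma$, where $W$ is $\CC[a_i]$ or a two-dimensional contractible complex. There are no non-zero morphisms that decrease $i$. For fixed $i$, the morphisms are the chain maps between the complexes $W$, and a non-zero non-invertible one strictly decreases the average of the degrees in which $W$ is non-zero. So the quiver of the endomorphism algebra is acyclic.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $P,F\in\calG$ be silting in $\calD$ with $\Hom_\calD(P,F[>0])=0$. Then there is a projective object $Q^\circ$ with the following property. For every projective $Q$ with $Q^\circ\in\add Q$, the $\End_\calG(P\oplus Q)$-module $\Hom_\calG(P\oplus Q,F\oplus Q)$ is tilting, and its endomorphism algebra is $\End_\calG(F\oplus Q)$.
\end{lemma}

\begin{proof}
By \cite[Proposition 2.23]{AI12} and its dual, for some $l$ we have $F\in\add P*\dots*\add P[l]$ and $P\in\add F[-l]*\dots*\add F$ in $\calD$. Lifting the corresponding triangles, we obtain a projective $Q^\circ$ and conflations
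\[
X_{i+1}\to P^{(i)}\to X_i,\qquad Y_i\to F^{(i)}\to Y_{i+1}\qquad(0\le i<l)
\]
with $X_0=F$, $Y_0=P$, with $P^{(i)},X_l\in\add(P\oplus Q^\circ)$, and with $F^{(i)},Y_l\in\add(F\oplus Q^\circ)$.

Put $\widetilde P:=P\oplus Q$, $\widetilde F:=F\oplus Q$ and $H:=\Hom_\calG(\widetilde P,-)$. The class of objects $Z$ with $\Ext_\calG^{>0}(\widetilde P,Z)=0$ contains $\add(\widetilde P\oplus\widetilde F)$ and is closed under cokernels of inflations. It therefore contains all $X_i$ and $Y_i$, so $H$ is exact on the conflations above. The first family gives a finite projective resolution of $HF$, and the second shows that $H\widetilde P\in\calX(H\widetilde F)$.

Finally, $\Hom(HP',H\widetilde F)\cong\Hom_\calG(P',\widetilde F)$ and $\Ext_\calG^{>0}(P',\widetilde F)=0$ for $P'\in\add\widetilde P$. So the first family computes $\Ext^p(H\widetilde F,H\widetilde F)\cong\Ext^p_\calG(\widetilde F,\widetilde F)$ for all $p\ge0$. This is $\End_\calG(\widetilde F)$ for $p=0$, and zero for $p>0$.
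\end{proof}

\subsection{Construction of the tilting module}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We use the notation of Lemmas \ref{lem:nested} and \ref{lem:model}.

\emph{Step 1: the shifts.} Replace each $F_i$ by $F_i[bi]$ with $b\gg0$. Then $F:=\bigoplus_iF_i$ is silting. Since $j<N$ in Lemma \ref{lem:nested}(2), we also have
\begin{equation}\label{eq:nonzero}
\Hom_\calD(F_j,LF_N[-q])\ne0\qquad\text{for some }q\ge2 .
\end{equation}
Next replace $F_i$ by $F_i[-c]$ for all $i\le r$, with $c\gg0$. This preserves both properties and ensures that
\begin{equation}\label{eq:zero}
\Hom_\calD(F_i,F_N[-p])=0\qquad(i\le r,\ 0\le p\le q).
\end{equation}
Represent each $F_i$ by an indecomposable object of $\calG$, which we choose lower for $i\le r$. Let $P_i$ represent $E_i[b'i-c']$ as in Lemma \ref{lem:model}(4), where first $b'$ and then $c'$ is chosen large. Then $P:=\bigoplus_iP_i$ is silting and $\Hom_\calD(P,F[>0])=0$.

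\emph{Step 2: the tilting module.} Let $K_0\to F_N$ represent $LF_N\to F_N$ as in Lemma \ref{lem:model}(3). Choose conflations of lower objects
\[
K_{p+1}\to Q_p\to K_p\qquad(0\le p\le q)
\]
with $Q_p$ projective. Thus $K_p\cong LF_N[-p]$ in $\calD$. Let $Q$ be a basic projective object such that $\add Q$ contains $Q_0,\dots,Q_q$ and the object $Q^\circ$ of Lemma \ref{lem:lift}. Write $Q=Q'\oplus Q''$ with $Q'$ lower and $Q''$ upper, and put
\[
\widetilde P:=P\oplus Q,\qquad\widetilde F:=F\oplus Q,\qquad F':=\bigoplus_{i\le r}F_i\oplus Q',\qquad P'':=\bigoplus_{i>r}P_i\oplus Q'' .
\]
The objects $\widetilde P$ and $\widetilde F$ are basic, $F'$ is lower, and $P''$ is upper. Let $B:=\End_\calG(\widetilde F)$, and let $f\in B$ be the projection onto $F'$.

By Lemma \ref{lem:lift} and Proposition \ref{prop:known}(1), $T:=\Hom_\calG(\widetilde P,\widetilde F)$ is a tilting left $B$-module with endomorphism algebra $\End_\calG(\widetilde P)^{\op}$. So $T$ is basic, and its indecomposable summands correspond to those of $\widetilde P$. The algebra $B$ is derived equivalent to $\End_\calG(\widetilde P)$, so it has finite global dimension. The summand $U:=\Hom_\calG(P'',\widetilde F)$ of $T$ satisfies
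\[
fU=\Hom_\calG(P'',F')=0,\qquad|U|=N-r+|Q''|=|B/BfB| .
\]

\emph{Step 3: the ideal $BfB$ is not stratifying.} By adjunction and \eqref{eq:zero}, we have $\Hom_\calD(F',K_p)=0$ for $0\le p\le q$. So every morphism $F'\to K_p$ in $\calG$ factors through $Q_p$. Together with Lemma \ref{lem:model}(3), this shows that
\[
\Hom_\calG(F',Q_q)\to\dots\to\Hom_\calG(F',Q_0)\to\Hom_\calG(F',F_N)\to0
\]
is exact. As $Q_p\in\add F'$, it is the beginning of a projective resolution of the right $fBf$-module $\Hom_\calG(F',F_N)$, which is a direct summand of $Bf$.

Tensoring with $fB=\Hom_\calG(\widetilde F,F')$ turns $\Hom_\calG(F',Q_p)$ into $\Hom_\calG(\widetilde F,Q_p)$. The kernel of $\Hom_\calG(\widetilde F,Q_{q-1})\to\Hom_\calG(\widetilde F,Q_{q-2})$ is $\Hom_\calG(\widetilde F,K_q)$. Therefore
\begin{align*}
\Tor^{fBf}_{q-1}\bigl(\Hom_\calG(F',F_N),fB\bigr)
&\cong\operatorname{Cok}\bigl(\Hom_\calG(\widetilde F,Q_q)\to\Hom_\calG(\widetilde F,K_q)\bigr)\\
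&\cong\Hom_\calD(F,LF_N[-q]),
\end{align*}
which is non-zero by \eqref{eq:nonzero}. Hence $\Tor^{fBf}_{q-1}(Bf,fB)\neq0$ with $q-1>0$, and $BfB$ is not stratifying. Being stratifying is left-right symmetric, so $A:=B^{\op}$ and $e:=f$ have the required properties.
\end{proof}

\end{document}
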